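\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbf F}
\newcommand{\f}{\mathbf f}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stochastic pressure equation in the subcritical range]{The renormalized stochastic pressure equation with rough data in the whole subcritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

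\begin{abstract}
We consider the equation $-\nabla\cdot(e^{\diamond(-\beta X)}\diamond\nabla U)=\nabla\cdot(e^{\diamond(-\beta X)}\diamond\F)$ on the torus $\T^d$, $d\ge2$, where $X$ is a log-correlated Gaussian field. Avelin, Kuusi, Nummi, Saksman, T\"olle and Viitasaari solved it, in the sense of a modified $S$-transform, for $\beta<\sqrt d$ and for data with about $d/2$ derivatives. We solve it for all $\beta<\sqrt{2d}$ and all $\F\in L^1(\T^d;L^p(\Omega))$ with $2d/(2d-\beta^2)<p<\infty$. No smoothness of $\F$ is required, and neither threshold can be relaxed. The solution obeys the same Riesz potential bound as for the Laplacian. For $\beta<\sqrt d$ we prove the energy estimate, and we find the exact range of exponents for which the Calder\'on--Zygmund estimate holds. The main tool is a multiplier theorem for Gaussian multiplicative chaos.
\end{abstract}

\maketitle
{\small\tableofcontents}

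\section{Introduction}

The stochastic pressure equation describes steady flow through a medium of random permeability. We study its Wick-renormalized form
\begin{equation}\label{eq:main}
-\nabla\cdot\big(e^{\diamond(-\beta X)}\diamond\nabla U\big)=\nabla\cdot\big(e^{\diamond(-\beta X)}\diamond\F\big)\quad\text{in }\T^d,\qquad d\ge2.
\end{equation}
Here $X$ is a log-correlated Gaussian field with covariance $R$, $\F$ is a random vector field, and $\diamond$ is the Wick product. For the white noise version of the model, see \cite{HOUZ}.

A notion of solution to \eqref{eq:main} was introduced by Avelin, Kuusi, Nummi, Saksman, T\"olle and Viitasaari \cite{A}. One pairs the equation with the Gaussian multiplicative chaos (GMC) measure $d\mu_\beta(z)=e^{\diamond\beta X(z)}dz$. This modified $S$-transform sends $U$ and $\F$ to deterministic functions $u(y;z)$ and $\f(y;z)$, and it sends \eqref{eq:main} to the degenerate equations
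\begin{equation}\label{eq:det}
-\nabla_y\cdot(w_z\nabla_yu)=\nabla_y\cdot(w_z\f),\qquad w_z(y)=e^{-\beta^2R(y,z)}\asymp|y-z|^{\beta^2}.
\end{equation}
The difficulty is to show that $z\mapsto u(y;z)$ is again the transform of a random variable. In \cite{A} this is proved for one stationary field, for $\beta<\sqrt d$, and for $\f$ having $\lfloor(d+1)/2\rfloor$ derivatives in $(y,z)$ with high integrability.

The measure $\mu_\beta$ is non-trivial for all $\beta<\sqrt{2d}$, and we shall solve the equation in this whole range, with no smoothness assumption on the data. Let $\lambda\in(0,1)$ be the positive root of
\begin{equation}\label{eq:exp}
\lambda(\lambda+d-2+\beta^2)=d-1,\qquad\text{and set}\qquad p_\beta=\frac{2d}{2d-\beta^2},\quad q_\beta=\frac d{1-\lambda}.
\end{equation}

\begin{theorem}\label{thm:intro}
Let $X$ be a non-degenerate log-correlated field, not necessarily stationary. Let $0<\beta<\sqrt{2d}$ and $p_\beta<p<\infty$. For every $\F\in L^1(\T^d;L^p(\Omega))^d$, the problem \eqref{eq:main} has exactly one solution, in the sense of Definition \ref{def:sol}, of the form
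\begin{equation}\label{eq:rep}
U(y)=|Y(y)|^{p'-2}Y(y),\qquad Y(y)=\int_{\T^d}\varphi(y;z)\,d\mu_\beta(z),
\end{equation}
where $\varphi$ is deterministic and the integral converges in $L^{p'}(\Omega)$. It satisfies
\begin{equation}\label{eq:pot}
\|U(y)\|_{L^p(\Omega)}\le C\int_{\T^d}\frac{\|\F(x)\|_{L^p(\Omega)}}{|x-y|^{d-1}}\,dx .
\end{equation}
If $\beta<\sqrt d$, one can take $p=2$, so that $U=Y$. In that case, for $1<q<\infty$, the estimate
\begin{equation}\label{eq:CZ}
\|U\|_{W^{1,q}(\T^d;L^2(\Omega))}\le C\|\F\|_{L^q(\T^d;L^2(\Omega))}
\end{equation}
holds for all $\F$ if and only if $q<q_\beta$.
\end{theorem}

The full statement is Theorem \ref{thm:main}. Since $q_\beta>d$, the energy estimate $q=2$ is always included.

Proposition \ref{prop:limits} shows that three natural strengthenings fail. For $p\le p_\beta$ or $\beta\ge\sqrt{2d}$ the problem can no longer be posed. For stationary fields and $\beta\ge\sqrt d$, no non-zero solution is a linear integral against $\mu_\beta$, which explains the power in \eqref{eq:rep}. Finally, suppose that \eqref{eq:main} is tested against all smooth Wick exponentials, instead of against $\mu_\beta$. Then for deterministic $\F$ it has no $L^p(\Omega)$-valued solution unless $\F$ is a gradient. We make no claim about gradient bounds when $p\ne2$.

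The proof has two parts. We write $u(y;z)=-\int K(y,x;z)\cdot\f(x;z)\,dx$ and show that $K(y,x;\cdot)$ has norm $O(|x-y|^{1-d})$ in the Besov space $B^{d/2}_{2,1}$. We then show that multiplying an $S$-transform by a function in this space amounts to applying a bounded operator on $L^p(\Omega)$. In this way we never differentiate $\f$, and we need neither the second moment of $\mu_\beta$ nor a description of the range of $S$.

\subsection{Relation to earlier work}
The transform, the reduction to \eqref{eq:det} and the space $L^2_\beta(\Omega)$ are taken from \cite{A} and its one-dimensional companion \cite{A1}. The paper \cite{A} also explains the geothermal origin of the model, and we know of no later improvement of its theorem. It is remarked in \cite{A1} that the explicit one-dimensional solutions of the equation with the ordinary product persist for all subcritical $\beta$.

The regularity theory of weighted equations such as \eqref{eq:det} goes back to \cite{FKS}. The number $\lambda$ appears as the threshold for H\"older regularity in the work of Cora, Fioravanti and Vita \cite{CFV}. We prove the decay estimate that we need by a differential inequality in the manner of Piccinini and Spagnolo \cite{PS}. The multiplier theorem combines Kahane's martingale approach to chaos \cite{Kahane} with martingale transforms \cite{Burk}.

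\subsection{Notation}
We write $\T^d=\R^d/(2\pi\Z)^d$, $\T^d_*=\T^d\setminus\{0\}$, $|x-y|$ for the geodesic distance, $\langle n\rangle=(1+|n|^2)^{1/2}$ and $p'=p/(p-1)$. The spaces $H^s$ are the $L^2$-based Sobolev spaces on $\T^d$, and $s_\beta=(d-\beta^2)/2$. For a function $m$ and $j\ge0$, let $m_j$ be the part of its Fourier series with $2^j\le\langle n\rangle<2^{j+1}$. The space $\B=B^{d/2}_{2,1}\subset C(\T^d)$ is defined by the norm
\[
\|m\|_\B=\sum_{j\ge0}2^{jd/2}\|m_j\|_{L^2}.
\]
Implicit constants may depend on $d$, $\beta$, $R$, the exponents and the orders of derivatives. We use the standard calculus of pseudodifferential operators of type $(1,0)$; see \cite[Chapters 18--19]{Hor} and \cite[Chapter VI]{Stein}.

\subsection{The plan}
Section \ref{sec:prob} contains the probabilistic tools. In Section \ref{sec:main} we define solutions and deduce the main result from two deterministic theorems, which are proved in Section \ref{sec:pde}. The appendix collects some facts on fractional Sobolev spaces.

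\section{Log-correlated fields and multipliers of the $S$-transform}\label{sec:prob}

\subsection{Basic facts on the field and its chaos}

\begin{definition}\label{def:field}
A \emph{non-degenerate log-correlated field} is a real centered Gaussian distribution $X$ on $\T^d$ with the following properties. We have $\E X(\phi)^2>0$ for all non-zero $\phi\in C^\infty(\T^d)$. The covariance kernel $R$ is smooth off the diagonal, and for $0<|\xi|\le1$ and all multi-indices $\alpha,\gamma$,
\begin{equation}\label{eq:cov}
R(z+\xi,z)=-\log|\xi|+g(\xi;z),\qquad|\partial_z^\gamma\partial_\xi^\alpha g(\xi;z)|\lesssim1+|\xi|^{1-|\alpha|}.
\end{equation}
\end{definition}

We fix such a field, and denote its covariance operator by $\mathcal R$. Every smooth $g$ satisfies the bound in \eqref{eq:cov}. The field of \cite{A}, for which $\widehat R(n)$ is proportional to $\langle n\rangle^{-d}$, is also covered. Its kernel is the periodization of the Bessel function $K_0(|\xi|)$, so $g$ equals $(1-I_0(|\xi|))\log|\xi|$ plus a smooth function.

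For a centered Gaussian variable $h$, put $e^{\diamond h}=e^{h-\E h^2/2}$. We recall some classical facts \cite{Kahane,RV,Ber,Wong}. Let $X^\eps$ be a mollification of $X$ and let $0<\beta<\sqrt{2d}$. There is a random measure $\mu_\beta$, whose mean is the Lebesgue measure, such that $\int\psi e^{\diamond\beta X^\eps}dz\to\mu_\beta(\psi)$ in $L^1(\Omega)$ for each $\psi\in C(\T^d)$. For $r>1$,
\begin{equation}\label{eq:mom}
\mu_\beta(\T^d)\in L^r(\Omega)\quad\Longleftrightarrow\quad r<2d/\beta^2.
\end{equation}
For $\beta\ge\sqrt{2d}$ the approximations tend to zero in probability. In the rest of this section $0<\beta<\sqrt{2d}$.

For the field of \cite{A}, part (ii) of the next lemma is proved there by Fourier series.

\begin{lemma}\label{lem:iso}
{\rm(i)} For each $s\in\R$, the map $\mathcal R:H^s\to H^{s+d}$ is an isomorphism.

{\rm(ii)} If $\beta<\sqrt d$, then $\E\mu_\beta(\psi)^2\asymp\|\psi\|_{H^{-s_\beta}}^2$ for $\psi\in C^\infty(\T^d)$.
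\end{lemma}

\begin{proof}
Suppose that $k(\xi;z)$ is supported in $|\xi|\le1$ and $|\partial_z^\gamma\partial_\xi^\alpha k|\lesssim|\xi|^{b-d-|\alpha|}$ for some $b>0$. Its Fourier transform in $\xi$ is then a symbol of order $-b$. Indeed, the dyadic piece $|\xi|\asymp\varrho$ contributes $O(\varrho^{b+|\nu|}(1+\varrho|\zeta|)^{-N})$ to $\partial_z^\gamma\partial_\zeta^\nu\widehat k(\zeta;z)$, for any $N$.

Apply this, after a cutoff, to $g(\xi;z)-g(0;z)$ and to $|\xi|^{-\beta^2}(e^{\beta^2g(\xi;z)}-e^{\beta^2g(0;z)})$. It follows that $\mathcal R$ is a pseudodifferential operator with principal symbol $c|\zeta|^{-d}$. If $\beta^2<d$, the operator $G$ with kernel $e^{\beta^2R}$ is one with principal symbol $c'e^{\beta^2g(0;z)}|\zeta|^{\beta^2-d}$. Here $c,c'>0$.

Both operators are elliptic and symmetric, so they are isomorphisms as soon as they are injective on $C^\infty$. For $\mathcal R$ this is assumed. For $G$ we have $\langle G\psi,\psi\rangle=\E\mu_\beta(\psi)^2\ge\beta^2\langle\mathcal R\psi,\psi\rangle$, because $\beta X(\psi)$ is the first Wiener chaos component of $\mu_\beta(\psi)$. Hence $(1-\Delta)^{s_\beta/2}G(1-\Delta)^{s_\beta/2}$ is bounded, non-negative and invertible on $L^2$, which gives (ii).
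\end{proof}

\subsection{The $S$-transform on $L^p(\Omega)$}
Let $p_\beta<p<\infty$, that is, $1<p'<2d/\beta^2$. For $Z\in L^p(\Omega)$, the signed measure $\E[Z\mu_\beta(\cdot)]$ is finite by \eqref{eq:mom}, and it vanishes on Lebesgue null sets.

\begin{definition}
The \emph{$S$-transform} of $Z$ is the density $SZ\in L^1(\T^d)$ of this measure:
\[
\E[Z\mu_\beta(\psi)]=\int_{\T^d}\psi\,SZ\,dz,\qquad\psi\in C(\T^d).
\]
For $1<r<2d/\beta^2$, we let $L^r_\beta(\Omega)$ be the closure of $\{\mu_\beta(\psi):\psi\in C^\infty(\T^d)\}$ in $L^r(\Omega)$.
\end{definition}

The map $S:L^p(\Omega)\to L^1(\T^d)$ is bounded, and its kernel is the annihilator of $L^{p'}_\beta(\Omega)$. For $\beta<\sqrt d$ and $p=2$ it is the transform of \cite{A}. In this case Lemma \ref{lem:iso} and duality show that
\begin{equation}\label{eq:Siso}
S:L^2(\Omega)\to H^{s_\beta}\text{ is bounded, and }S:L^2_\beta(\Omega)\to H^{s_\beta}\text{ is an isomorphism.}
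\end{equation}

\begin{lemma}\label{lem:min}
For $Z\in L^p(\Omega)$, the set $Z+\ker S$ contains exactly one element $Z^\circ$ of the form $|Y|^{p'-2}Y$ with $Y\in L^{p'}_\beta(\Omega)$. It is the element of least norm, and $Z\mapsto Z^\circ$ is continuous.
\end{lemma}

\begin{proof}
By uniform convexity, there is a unique element of least norm, and it depends continuously on $Z$. Differentiating the convex function $\E|\cdot|^p$, we see that $Z'\in Z+\ker S$ is this element if and only if $Y=|Z'|^{p-2}Z'$ annihilates $\ker S$. By the Hahn--Banach theorem, this means that $Y\in L^{p'}_\beta(\Omega)$. Finally, $Z'=|Y|^{p'-2}Y$.
\end{proof}

\subsection{A multiplier theorem}

\begin{theorem}\label{thm:mult}
There are linear operators $\Pi_m$, depending linearly on $m\in\B$, such that for all $1<r<\infty$ and $\psi\in C(\T^d)$,
\[
\|\Pi_m\|_{L^r(\Omega)\to L^r(\Omega)}\le C_r\|m\|_\B,\qquad\Pi_m\mu_\beta(\psi)=\mu_\beta(m\psi).
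\]
Consequently, the adjoints satisfy $S(\Pi_m^*Z)=m\,SZ$ for $Z\in L^p(\Omega)$, $p_\beta<p<\infty$.
\end{theorem}

\begin{proof}
We may work on any probability space carrying a copy of $X$. Indeed, composing $\Pi_m$ on both sides with $\E[\,\cdot\mid X]$ preserves the stated properties and gives an operator on functions of $X$.

\emph{Step 1. A martingale.} By Lemma \ref{lem:iso}, $\A=\mathcal R^{-1}$ is a positive self-adjoint operator on $L^2(\T^d)$ with domain $H^d$. Uniformly in $\tau\ge0$,
\begin{equation}\label{eq:graph}
\|(\tau+\A)v\|_2^2\asymp\tau^2\|v\|_2^2+\|\A v\|_2^2\asymp\sum_n(\tau+\langle n\rangle^d)^2|\widehat v(n)|^2.
\end{equation}
Let $\mathsf B$ be a cylindrical Brownian motion on $L^2(\T^d)$, with filtration $(\mathcal F_t)$ generating the probability space. Put
\[
X_t(\phi)=\int_0^t\langle(\tau+\A)^{-1}\phi,d\mathsf B_\tau\rangle .
\]
Since $\int_0^\infty(\tau+\A)^{-2}d\tau=\mathcal R$, we may take $X=X_\infty$. By \eqref{eq:graph} and the embedding $H^d\subset C^{1/2}$, the map $x\mapsto(\tau+\A)^{-1}\delta_x\in L^2$ is bounded and H\"older continuous, uniformly in $\tau$. Thus $X_t$ is a continuous field for $t<\infty$.

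Let $\mathcal E_t(x)=e^{\diamond\beta X_t(x)}$. Conditioning the mollified chaos on $\mathcal F_t$ and removing the mollification gives
\[
M_t(\psi):=\E[\mu_\beta(\psi)\mid\mathcal F_t]=\int_{\T^d}\psi\,\mathcal E_t\,dx .
\]
By It\^o's formula and the stochastic Fubini theorem,
\begin{equation}\label{eq:ito}
dM_t(\psi)=\beta\langle(t+\A)^{-1}(\psi\mathcal E_t),d\mathsf B_t\rangle .
\end{equation}

\emph{Step 2. The operator.} By It\^o's representation theorem and the Doob and Burkholder--Davis--Gundy inequalities \cite{RY}, each $Y\in L^r(\Omega)$ can be written as $\E Y+\int_0^\infty\langle H_\tau,d\mathsf B_\tau\rangle$ for a unique predictable $H$ with
\begin{equation}\label{eq:BDG}
\|Y-\E Y\|_{L^r(\Omega)}\asymp\|Q\|_{L^r(\Omega)},\qquad Q=\Big(\int_0^\infty\|H_\tau\|_2^2\,d\tau\Big)^{1/2}.
\end{equation}
Let $\tau_j=2^{jd}$ and $V_{j,\tau}=(\tau+\A)\,m_j\,(\tau+\A)^{-1}$, where $m_j$ acts by multiplication. Define $\Pi_m=\sum_{j\ge0}\Pi^j$ by
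\[
\Pi^jY=\E\Big[\frac1{\beta\tau_j}\int_{\tau_j}^{2\tau_j}\langle(\tau+\A)m_j,H_\tau\rangle\,d\tau\,\Big|\,\mathcal F_{\tau_j}\Big]+\int_{\tau_j}^\infty\langle V_{j,\tau}^*H_\tau,d\mathsf B_\tau\rangle .
\]
For $\tau\le2\tau_j$, \eqref{eq:graph} gives $\|(\tau+\A)m_j\|_2\lesssim\tau_j\|m_j\|_2$. So the variable under the conditional expectation is $O(\tau_j^{1/2}\|m_j\|_2Q)$. For $\tau\ge\tau_j$ and $\langle k\rangle<2^{j+1}$ we have $\tau+\langle n+k\rangle^d\lesssim\tau+\langle n\rangle^d$. Hence, again by \eqref{eq:graph},
\[
\|V_{j,\tau}\|_{L^2\to L^2}\lesssim\sum_k|\widehat{m_j}(k)|\lesssim2^{jd/2}\|m_j\|_2 .
\]
Now \eqref{eq:BDG} yields $\|\Pi^jY\|_{L^r(\Omega)}\lesssim2^{jd/2}\|m_j\|_2\|Y\|_{L^r(\Omega)}$. Summing over $j$ proves the bound.

\emph{Step 3. Action on the chaos.} For $Y=\mu_\beta(\psi)$ we have $H_\tau=\beta(\tau+\A)^{-1}(\psi\mathcal E_\tau)$, by \eqref{eq:ito}. Therefore
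\[
\langle(\tau+\A)m_j,H_\tau\rangle=\beta M_\tau(m_j\psi),\qquad V_{j,\tau}^*H_\tau=\beta(\tau+\A)^{-1}(m_j\psi\mathcal E_\tau).
\]
The two terms of $\Pi^jY$ are thus $M_{\tau_j}(m_j\psi)$ and $\mu_\beta(m_j\psi)-M_{\tau_j}(m_j\psi)$. Since $\sum m_j$ converges uniformly to $m$, we obtain $\Pi_mY=\mu_\beta(m\psi)$. The last assertion follows from $\E[(\Pi_m^*Z)\mu_\beta(\psi)]=\E[Z\mu_\beta(m\psi)]$.
\end{proof}

\begin{remark}\label{rem:phi}
Every $Y\in L^r_\beta(\Omega)$ is the GMC integral of a distribution. Indeed, if $\mu_\beta(\psi_n)\to Y$ in $L^r(\Omega)$, then $\int m\psi_n=\E\,\Pi_m\mu_\beta(\psi_n)\to\E\,\Pi_mY$. Hence $\psi_n$ converges to a distribution $\varphi\in\B^*$ that depends only on $Y$. Conversely, $\varphi$ determines $Y$, because $\E[Ye^{\diamond X(\phi)}]=\langle\varphi,e^{\beta\mathcal R\phi}\rangle$ for smooth $\phi$. We write $Y=\int\varphi\,d\mu_\beta$. This is the meaning of the integral in \eqref{eq:rep}.
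\end{remark}

\section{Main result}\label{sec:main}

Formally, $SZ(z)=\E[Ze^{\diamond\beta X(z)}]$. This map turns Wick products into ordinary products and sends $e^{\diamond(-\beta X(y))}$ to $w_z(y)$, so it takes \eqref{eq:main} to \eqref{eq:det}. As our data are merely integrable, we read \eqref{eq:det} as follows.

\begin{definition}\label{def:det}
Let $z\in\T^d$ and $\f\in L^1(\T^d)^d$. A function $u$ \emph{solves} \eqref{eq:det} if it belongs to $L^\ell(\T^d)$ for all $\ell<d/(d-1)$, has mean zero, and satisfies
\[
\int u\,\nabla\cdot(w_z\nabla\psi)=\int w_z\,\f\cdot\nabla\psi\qquad\text{for all }\psi\in C_c^\infty(\T^d\setminus\{z\}).
\]
\end{definition}

By Theorem \ref{thm:kernel} below, there is exactly one such $u$. When $\f\in L^2(w_z)$, it is the finite energy solution used in \cite{A}.

\begin{definition}\label{def:sol}
Let $0<\beta<\sqrt{2d}$, $p_\beta<p<\infty$ and $\F\in L^1(\T^d;L^p(\Omega))^d$. We call $U\in L^1(\T^d;L^p(\Omega))$ a \emph{solution} of \eqref{eq:main} if, for almost every $z$, the function $u(y;z)=(SU(y))(z)$ solves \eqref{eq:det} with $\f(y;z)=(S\F(y))(z)$.
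\end{definition}

\begin{theorem}\label{thm:main}
Let $X$ be as in Definition \ref{def:field}, let $0<\beta<\sqrt{2d}$ and $p_\beta<p<\infty$, and let $\F\in L^1(\T^d;L^p(\Omega))^d$.
\begin{enumerate}
\item[(a)] There is a solution $U$ of \eqref{eq:main} that depends linearly on $\F$ and satisfies \eqref{eq:pot}. If $\F\in L^q(\T^d;L^p(\Omega))^d$ for some $q>d$, then $U\in C(\T^d;L^p(\Omega))$.
\item[(b)] All solutions have the same $S$-transform. Exactly one of them, $U^\circ$, has the form \eqref{eq:rep} with $Y(y)\in L^{p'}_\beta(\Omega)$. It has the least $L^p(\Omega)$ norm at almost every $y$, satisfies \eqref{eq:pot}, and is continuous under the condition in {\rm(a)}.
\item[(c)] Let $\beta<\sqrt d$ and $p=2$. Then $U^\circ(y)=\int\varphi(y;z)\,d\mu_\beta(z)$ with $\varphi(y;\cdot)\in H^{-s_\beta}$. For $1<q<\infty$, $U^\circ$ satisfies \eqref{eq:CZ} with a constant independent of $\F$ if and only if $q<q_\beta$.
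\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{A}, the derivatives of $\f$ up to order $\lfloor(d+1)/2\rfloor$ are assumed to lie in $L^{p_0}_zL^{q_0}_y(w_z)$. There $p_0>d$ and $q_0>2d-\eps$ for a small $\eps$, which we take to be at most $d-\beta^2$. By H\"older's inequality, such an $\f$ lies in $L^q_y(H^{s_\beta}_z)$ for some $q>d$. By \eqref{eq:Siso}, Theorem \ref{thm:main} applies to the projection of $\F$ onto $L^2_\beta(\Omega)$, which has the same transform as $\F$. It therefore contains the main theorem of \cite{A}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K=(K_1,\dots,K_d)$ be the kernel of Theorem \ref{thm:kernel}, and set
\[
U(y)=-\sum_{i=1}^d\int_{\T^d}\Pi^*_{K_i(y,x;\cdot)}F_i(x)\,dx .
\]
By Theorem \ref{thm:mult} and \eqref{eq:besov}, this Bochner integral converges in $L^p(\Omega)$ whenever the right side of \eqref{eq:pot} is finite, and \eqref{eq:pot} holds. In particular $U\in L^1(\T^d;L^p(\Omega))$. Applying $S$ gives
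\[
u(y;z)=-\int_{\T^d}K(y,x;z)\cdot\f(x;z)\,dx\qquad\text{for almost every }(y,z).
\]
By Fubini's theorem and Theorem \ref{thm:kernel}, $U$ is a solution. If $q>d$, then $(d-1)q'<d$. The map $y\mapsto K(y,\cdot\,;\cdot)\in L^{q'}(\T^d;\B)^d$ is then continuous by Vitali's theorem, and so is $U$. This proves (a).

Uniqueness for \eqref{eq:det} shows that all solutions have the same transform. Part (b) now follows from Lemma \ref{lem:min}, with $U^\circ(y)=U(y)^\circ$. Part (c) follows from Lemma \ref{lem:iso}, \eqref{eq:Siso} and Theorem \ref{thm:grad}.
\end{proof}

\begin{proposition}\label{prop:limits}\leavevmode
\begin{enumerate}
\item[(i)] If $\beta<\sqrt{2d}$ and $1\le p\le p_\beta$, there is a non-negative $Z\in L^p(\Omega)$ with $\E[Z\mu_\beta(\T^d)]=\infty$. Thus $S$ is not defined on $L^p(\Omega)$. If $\beta\ge\sqrt{2d}$, then $\mu_\beta=0$.
\item[(ii)] If $X$ is stationary, $\sqrt d\le\beta<\sqrt{2d}$ and $1<r<2d/\beta^2$, then $L^r_\beta(\Omega)\cap L^2(\Omega)=\{0\}$. Since $p_\beta\ge2$, no non-zero solution takes its values in $L^r_\beta(\Omega)$.
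\item[(iii)] Let $\beta>0$ and $p>1$, and let $\F\in L^1(\T^d)^d$ be deterministic. Suppose that $U\in L^1(\T^d;L^p(\Omega))$ solves \eqref{eq:main} for the classical $S$-transform: for all $\phi,\psi\in C^\infty(\T^d)$, with $h=-\beta\mathcal R\phi$,
\begin{equation}\label{eq:full}
\int\E[U(y)e^{\diamond X(\phi)}]\,\nabla\cdot(e^h\nabla\psi)\,dy=\int e^h\,\F\cdot\nabla\psi\,dy .
\end{equation}
Then $\F$ is the gradient of a periodic function.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) This follows from \eqref{eq:mom}, the converse of H\"older's inequality, and the vanishing of the chaos recalled after \eqref{eq:mom}.

(ii) Translations of the field give strongly continuous isometries $\vartheta_v$ on the $X$-measurable parts of $L^r(\Omega)$ and $L^2(\Omega)$, with $\vartheta_v\mu_\beta(\psi)=\mu_\beta(\psi(\cdot-v))$. Let $Y=\int\varphi\,d\mu_\beta$ be a non-zero element of the intersection, and let $e_n(z)=e^{in\cdot z}$. By Remark \ref{rem:phi}, $\langle\varphi,e_{-n}\rangle\ne0$ for some $n$. Approximating $Y$ by variables $\mu_\beta(\psi)$, we get
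\[
\int_{\T^d}e_n(v)\,\vartheta_vY\,dv=\langle\varphi,e_{-n}\rangle\,\mu_\beta(e_n).
\]
Hence $\mu_\beta(e_n)\in L^2(\Omega)$. Extending $\Pi$ complex linearly, we find $\mu_\beta(1)=\Pi_{e_{-n}}\mu_\beta(e_n)\in L^2(\Omega)$. This contradicts \eqref{eq:mom}.

(iii) For $\phi=\phi_1+\zeta\phi_2$, both sides of \eqref{eq:full} are entire functions of $\zeta$. By Lemma \ref{lem:iso}, the identity therefore holds for every smooth complex $h$. Choose $\tau>0$ with $\int_0^{2\pi}e^{i\tau\cos t}dt=0$, that is, a zero of the Bessel function $J_0$. Let $k,n\in\Z^d$ with $k\cdot n=0$. By the choice of $\tau$, there is a periodic $\psi$ with $\nabla\psi=ke^{i\tau\cos(k\cdot y)}$. For $|\eps|<1$ take
\[
h(y)=-i\tau\cos(k\cdot y)+\log(1+\eps e^{-in\cdot y}).
\]
Then $e^h\nabla\psi=k(1+\eps e^{-in\cdot y})$ is divergence free, and \eqref{eq:full} gives $k\cdot\widehat\F(0)+\eps\,k\cdot\widehat\F(n)=0$. Thus $\widehat\F(0)=0$, and $\widehat\F(n)$ is parallel to $n$ for all $n\neq0$.
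\end{proof}

\section{Regularity estimates for the deterministic PDE}\label{sec:pde}

In this section $a=\beta^2$ may be any positive number. The polynomial $x(x+d-2+a)-(d-1)$ takes the negative value $-a(d-2)/2-a^2/4$ at $x=1-a/2$. Hence
\begin{equation}\label{eq:gap}
1-\lambda<a/2 .
\end{equation}
Fix any $\theta$ with $\max(0,1-a/2)<\theta<\lambda$, and put $\delta=\min(\theta,a/2,1/2)$. Note that $a+\theta-1>\delta$. Let $K^0=K^0(y-x)$ be the kernel of $\Delta^{-1}\nabla\cdot$ on $\T^d$.

\begin{theorem}\label{thm:kernel}
For each $z$ and each $\f\in L^1(\T^d)^d$, equation \eqref{eq:det} has a unique solution $u$. If also $\f\in L^2(w_z)$, then $\nabla u\in L^2(w_z)$. The solution is $u(y)=-\int K(y,x;z)\cdot\f(x)\,dx$, with a kernel that is smooth where $x,y,z$ are distinct. Writing $r=|x-y|$, $s=|y-z|$, $t=|x-z|$ and $\rho=\min(s,t)$, we have
\begin{gather}
|K|\lesssim r^{1-d},\qquad|\partial_z^\alpha K|\lesssim r^{1-d}\rho^{-|\alpha|}\min\Big(\frac\rho r,\frac r\rho\Big)^\delta\quad(|\alpha|\ge1),\label{eq:K1}\\
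|\partial_z^\alpha\nabla_y(K-K^0)|\lesssim\rho^{-|\alpha|}\,\frac{r^{1-d}}{s+t}\Big(1+\frac ts\Big)^{1-\theta}\quad(|\alpha|\ge0).\label{eq:K2}
\end{gather}
Moreover, $(y,x)\mapsto K(y,x;\cdot)\in\B^d$ is continuous off the diagonal, and
\begin{equation}\label{eq:besov}
\|K(y,x;\cdot)\|_\B\lesssim|x-y|^{1-d}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:grad}
Let $a<d$ and $1<q<\infty$. The map $\f\mapsto u$, where $u(y;z)=-\int K(y,x;z)\cdot\f(x;z)\,dx$, is bounded from $L^q(\T^d;H^{s_\beta}_z)^d$ to $W^{1,q}(\T^d;H^{s_\beta}_z)$ if and only if $q<q_\beta$.
\end{theorem}

\subsection{Basic decay estimate at the pole}
We center the weight by putting $W_z(\xi)=w_z(z+\xi)$. By \eqref{eq:cov}, the field $b=\nabla\log W_z$ satisfies $|\partial_z^\gamma\partial_\xi^\alpha b|\lesssim|\xi|^{-1-|\alpha|}$, and $\partial_z^\gamma\log W_z$ is bounded for $\gamma\ne0$. We cover $\T^d_*$ by the sets
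\[
A_0=\{|\xi|>1/2\},\qquad A_j=\{2^{-j-1}<|\xi|<2^{-j+1}\}\quad(j\ge1).
\]
Let $\mathcal G$ be the space of those gradients $\nabla v$, $v\in H^1_{\rm loc}(\T^d_*)$, that lie in $L^2(|\xi|^a)$. It is closed, by the Poincar\'e inequality and the connectedness of $\T^d_*$. Let $P_z$ be the orthogonal projection of $L^2(W_z)^d$ onto $\mathcal G$.

\begin{lemma}\label{lem:decay}
Let $\kappa=(d+a)/2-1+\lambda$. In the operator norm of $L^2(|\xi|^a)$, uniformly in $z$,
\[
\|\mathbf 1_{A_j}(\partial_z^\gamma P_z)\mathbf 1_{A_k}\|\lesssim(1+|j-k|)^{|\gamma|}\,2^{-\kappa|j-k|}.
\]
\end{lemma}

\begin{proof}
First let $\gamma=0$. Put $\Lambda=\lambda+d-2+a$, so that $\Lambda>\lambda$, $\lambda\Lambda=d-1$ and $\Lambda+\lambda=2\kappa$. After multiplying $W=W_z$ by a constant, we have $e^{-C|\xi|}\le W/|\xi|^a\le e^{C|\xi|}$. Let $\f$ be supported in $A_k$, and let $\nabla v=P_z\f$. For $\varrho<2^{-k-1}$ the function $v$ is smooth near $\partial B_\varrho$. Let $c$ be its mean on this sphere, and set
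\[
I(\varrho)=\int_{B_\varrho}W|\nabla v|^2,\qquad\mathsf t^2=\varrho^{1+a}\int_{\partial B_\varrho}|\nabla_{\rm tan}v|^2,\qquad\mathsf n^2=\varrho^{1+a}\int_{\partial B_\varrho}|\partial_rv|^2 .
\]

Since $\f=0$ in $B_\varrho$, the function $v$ minimizes the energy there for its boundary values. We compare it with $c+(|\xi|/\varrho)^\lambda(v(\varrho\xi/|\xi|)-c)$. As the first positive eigenvalue of the unit sphere is $d-1$, this gives
\[
e^{-C\varrho}I\le\frac{\lambda^2/(d-1)+1}{\Lambda+\lambda}\,\mathsf t^2=\frac{\mathsf t^2}\Lambda .
\]
Next we test the equation with $v-c$ times radial cutoffs tending to $\mathbf 1_{B_\varrho}$. This gives $I=\int_{\partial B_\varrho}W(v-c)\partial_rv$, and so $e^{-C\varrho}I\le\mathsf t\,\mathsf n/\sqrt{\lambda\Lambda}$. Combining the two bounds,
\[
e^{C\varrho}\varrho I'\ge\mathsf t^2+\mathsf n^2\ge\Big(1-\frac\lambda\Lambda\Big)\mathsf t^2+2\sqrt{\frac\lambda\Lambda}\,\mathsf t\,\mathsf n\ge(\Lambda+\lambda)e^{-C\varrho}I .
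\]
Integrating, we find $I(\varrho)\lesssim(2^k\varrho)^{2\kappa}\|\f\|_{L^2(W)}^2$. This proves the claim for $j\ge k+2$. The case $k\ge j+2$ follows by self-adjointness, and the case $|j-k|\le1$ is trivial.

The projection $P_z$ is smooth in $z$ in operator norm, because $W_z/|\xi|^a$ is smooth in $z$ with values in $L^\infty$. Differentiating the relation $\int W_z(\f-P_z\f)\cdot\mathbf g=0$, $\mathbf g\in\mathcal G$, gives
\[
\partial_{z_i}P_z=P_z\,(\partial_{z_i}\log W_z)\,(1-P_z).
\]
So $\partial_z^\gamma P_z$ is a finite sum of products of bounded multiplication operators and at most $|\gamma|+1$ factors $P_z$. It remains to note that the $(N+1)$-fold convolution of the sequence $2^{-\kappa|j|}$ is $O((1+|j|)^N2^{-\kappa|j|})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kernel}}
For $\f\in L^2$ with compact support in $\T^d_*$, let $T_z\f$ be the function of mean zero whose gradient is $P_z\f$. Step 1 shows that it is well defined. Let $k_z(\eta,\xi)$ be the Schwartz kernel of $T_z$ on $\T^d_*\times\T^d_*$, and put $K(y,x;z)=k_z(y-z,x-z)$. Differentiating $K$ in $z$ amounts to applying $D=\partial_z-\partial_\eta-\partial_\xi$ to $k_z$.

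\smallskip
\noindent\emph{Step 1. Bounds between annuli.} Define
\[
\omega_1(s,t)=\begin{cases}(s/t)^{\theta-1},&s\le t,\\(t/s)^{d+\delta},&s\ge t,\end{cases}\qquad
\omega_0(s,t)=\begin{cases}t,&s\le t,\\s\,(t/s)^{d+\delta},&s\ge t.\end{cases}
\]
In this step $s=2^{-j}$ and $t=2^{-k}$, and $\|\cdot\|_j$ is the $L^2$ norm for the normalized Lebesgue measure on $A_j$. Let $\f$ be supported in $A_k$ with $\|\f\|_k\le1$. We claim that
\begin{equation}\label{eq:ann}
\|\nabla^i\partial_z^\gamma T_z\f\|_j\lesssim\omega_i(s,t),\qquad i=0,1 .
\end{equation}
Since $\theta<\lambda$, Lemma \ref{lem:decay} gives
\[
\|\partial_z^\gamma P_z\f\|_j\lesssim(t/s)^{(d+a)/2}\min(s/t,t/s)^{(d+a)/2-1+\theta}\le\omega_1(s,t).
\]
Now let $v$ be any function with $\|\nabla v\|_j\le\omega_1(s,t)$ for all $j$, and let $c_j$ be its mean on $A_j$. The Poincar\'e inequality gives $\|v-c_j\|_j+|c_j-c_{j+1}|\lesssim s\,\omega_1(s,t)$. Summing from $0$ to $j$, we get $\|v-c_0\|_j\lesssim\omega_0(s,t)$. Since $\delta<1$,
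\[
\int_{\T^d}|v-c_0|\lesssim\sum_{l\ge0}2^{-ld}\omega_0(2^{-l},t)\lesssim t^{d+\delta}\le\omega_0(s,t).
\]
Thus $v$ is integrable, and $\|v\|_j\lesssim\omega_0(s,t)$ if it has mean zero. The map $\nabla v\mapsto v$ is linear and does not depend on $z$, so \eqref{eq:ann} follows.

\smallskip
\noindent\emph{Step 2. Equations in both variables.} On $\T^d_*$, the function $v=T_z\f$ satisfies
\begin{equation}\label{eq:L}
Lv:=\Delta v+b\cdot\nabla v=\nabla\cdot\f+b\cdot\f .
\end{equation}
For $\phi\in C_c^\infty(\T^d_*)$, let $J=T_z^t\phi$, the transpose being taken with respect to Lebesgue measure. Since $T_z\nabla\psi$ equals $\psi$ minus its mean, $\nabla\cdot J+\phi$ is constant. Since $T_z(\Psi/W_z)=0$ for divergence free $\Psi\in C_c^\infty(\T^d_*)^d$, the field $J/W_z$ is curl free. This means $\partial_iJ_l-\partial_lJ_i=b_iJ_l-b_lJ_i$. Hence
\begin{equation}\label{eq:Lt}
(L'J)_l:=\Delta J_l-\sum_i\partial_i(b_iJ_l-b_lJ_i)=-\partial_l\phi .
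\end{equation}
Off the diagonal we therefore have $L_\eta k_z=0$ and $L'_\xi k_z=0$. The same holds for $\nabla_\eta k_z$, with $L$ replaced by the operator $V\mapsto\Delta V+\nabla(b\cdot V)$.

\smallskip
\noindent\emph{Step 3. Away from the diagonal.} Fix $\eta_0,\xi_0\in\T^d_*$, and let $s=|\eta_0|$, $t=|\xi_0|$, $r=|\eta_0-\xi_0|$. Let $c=c(d)>0$ be small and suppose that $r>cs$. Then $r\asymp\max(s,t)$. For small $c'$, the balls $B(\eta_0,c's)$ and $B(\xi_0,c't)$ are disjoint.

Substitute $\eta=\eta_0+s\eta'$ and $\xi=\xi_0+t\xi'$. Adding the two equations of Step 2, we obtain a system for $\nabla_\eta^ik_z$ whose principal part is $\Delta_{\eta'}+\Delta_{\xi'}$. Its coefficients are bounded, together with all their derivatives in $(\eta',\xi',z)$.

By \eqref{eq:ann}, $t^d\omega_i(s,t)^{-1}\partial_z^\gamma\nabla_\eta^ik_z$ is, in the new variables, the kernel of a uniformly bounded operator on $L^2$. It is thus bounded in a fixed negative Sobolev space. Interior elliptic estimates and induction on $|\gamma|$ give, at $(\eta_0,\xi_0)$,
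\begin{equation}\label{eq:far}
|\partial_z^\gamma\partial_\eta^\alpha\partial_\xi^\nu\nabla_\eta^ik_z|\lesssim s^{-|\alpha|}t^{-d-|\nu|}\omega_i(s,t),\qquad i=0,1 .
\end{equation}

If $s\ge t$, this gives $|D^\alpha k_z|\lesssim t^{-|\alpha|}s^{1-d}(t/s)^\delta$. If $s\le t$, we expand $D^\alpha$. The terms containing an $\eta$-derivative are $O(s^{-|\alpha|}t^{1-d}(s/t)^\theta)$, by the case $i=1$. The others are $O(t^{1-d-|\alpha|})$. This proves \eqref{eq:K1} in the present region. The case $i=1$ also gives \eqref{eq:K2}, since $DK^0=0$ and $|\nabla K^0|\lesssim r^{-d}$.

\smallskip
\noindent\emph{Step 4. Near the diagonal.} Suppose that $r\le cs$, so that $t\asymp s$. Rescale $B(\eta_0,4cs)$ by the factor $s$ to a fixed ball $B$, and replace $T_z$ by $s^{-1}T_z$ and $b$ by $sb$. Equations \eqref{eq:L} and \eqref{eq:Lt} keep their form, and now all derivatives of $b$ are bounded. By \eqref{eq:ann}, the operators $\partial_z^\gamma T_z$ are bounded on $L^2(B)$. All bounds below are uniform in $\eta_0$ and $z$, and they also hold for derivatives in $z$.

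Take $\zeta_1,\zeta_2\in C_c^\infty(B)$ with $\zeta_1=1$ on $\frac12B$ and $\zeta_2=1$ near the support of $\zeta_1$. Extend $b$ to $\R^d$ by a cutoff. Let $Q$ be a parametrix for $L$, of order $-2$, so that $QL=1+N$ with $N$ smoothing. For $v=T_z(\zeta_1\f)$, applying $\zeta_1Q$ to $L(\zeta_2v)$ gives
\[
\zeta_1v=\zeta_1Q\big(\nabla\cdot(\zeta_1\f)+b\cdot\zeta_1\f\big)+\zeta_1\big(Q[L,\zeta_2]-N\zeta_2\big)v .
\]
The operator acting on $v$ in the last term has a kernel $h\in C_c^\infty(B\times B)$, because $[L,\zeta_2]$ vanishes near the support of $\zeta_1$. As an operator on $\f$, that term has the kernel $\zeta_1(\xi)\,T_z^t[h(\eta,\cdot)](\xi)$. This is smooth, by interior estimates for \eqref{eq:Lt}.

Thus $\zeta_1T_z\zeta_1$ is a pseudodifferential operator of order $-1$ whose principal symbol does not depend on $b$. The same argument applies to $\Delta^{-1}\nabla\cdot$, for which $b=0$. The difference of the two operators therefore has order $-2$.

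By \cite[Chapter VI, \S4, Proposition 1]{Stein}, the kernel $\mathsf k$ of an operator of order $-2$ satisfies
\[
|(\partial_\eta+\partial_\xi)^\alpha\mathsf k|\lesssim|\eta-\xi|^{3/2-d},\qquad|(\partial_\eta+\partial_\xi)^\alpha\nabla_\eta\mathsf k|\lesssim|\eta-\xi|^{1-d}
\]
on bounded sets. Undoing the scaling, we obtain
\[
|D^\alpha(k_z-K^0)|\lesssim s^{-|\alpha|}r^{1-d}(r/s)^{1/2},\qquad|D^\alpha\nabla_\eta(k_z-K^0)|\lesssim s^{-1-|\alpha|}r^{1-d}.
\]
This completes the proof of \eqref{eq:K1} and \eqref{eq:K2}. The distributions $k_z$ and $\nabla_\eta(k_z-K^0)$ are locally integrable functions, since they are kernels of operators of negative order.

\smallskip
\noindent\emph{Step 5. The Besov bound.} Fix $x\ne y$. Let $m=r^{d-1}K_i(y,x;\cdot)$ and $\epsilon(\tau)=\min(\tau,1/\tau)^\delta$. By \eqref{eq:K1} and $d\ge2$, the function $m$ is bounded and lies in $W^{1,1}(\T^d)$. Split $\nabla m$ by a Whitney partition of unity of $\T^d\setminus\{x,y\}$. There are $O(1)$ pieces of each dyadic size $\varrho$. Integrating by parts in each piece gives, for $n\ne0$,
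\[
|n|\,|\widehat m(n)|\lesssim\sum_\varrho\varrho^{d-1}\epsilon(\varrho/r)(1+\varrho|n|)^{-d}\lesssim|n|^{1-d}\epsilon(r|n|).
\]
Here we used $\epsilon(\varrho/r)\le\epsilon(r|n|)/\epsilon(\varrho|n|)$ and $\delta<1\le d-1$. It follows that
\[
\|m\|_\B\lesssim1+\sum_{j\ge0}\epsilon(2^jr)\lesssim1,
\]
which is \eqref{eq:besov}. Each $\widehat m(n)$ is continuous in $(y,x)$ off the diagonal, and the bound above is locally uniform. Continuity in $\B$ follows by dominated convergence.

\smallskip
\noindent\emph{Step 6. Existence and uniqueness.} We keep the centered coordinates. If $\f\in C_c^\infty(\T^d_*)^d$, then $-T_z\f$ is a solution. By \eqref{eq:K1}, the kernel defines a bounded map $L^1\to L^\ell$ for each $\ell<d/(d-1)$. Existence for $\f\in L^1$ follows by approximation. If also $\f\in L^2(W_z)$, we approximate in both norms and obtain $\nabla u=-P_z\f$.

Now let $u$ be a solution with $\f=0$. Take $\Psi\in C_c^\infty(\T^d_*)^d$ and put $v=T_z(\Psi/W_z)$. Then $v$ is smooth on $\T^d_*$, and $\nabla\cdot(W_z\nabla v)=\nabla\cdot\Psi$. By \eqref{eq:far}, near the origin we have $|\nabla v|\lesssim|\xi|^{\theta-1}$, and hence $|v-v(0)|\lesssim|\xi|^\theta$. Let $\zeta_\eps$ be a standard cutoff that vanishes on $B_\eps$ and equals one outside $B_{2\eps}$. Testing with $\zeta_\eps(v-v(0))$ gives, for small $\eps$,
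\[
\Big|\int u\,\nabla\cdot\Psi\Big|\lesssim\eps^{a+\theta-2}\int_{B_{2\eps}}|u|\lesssim\eps^{a+\theta-2+d/\ell'}\|u\|_{L^\ell}.
\]
As $\ell\uparrow d/(d-1)$, the exponent tends to $a+\theta-1>0$. So the left side vanishes, $u$ is constant, and $u=0$.\qed

\subsection{Proof of Theorem \ref{thm:grad}}\label{sec:grad}
Write $\|\cdot\|$ for the norm of $H^{s_\beta}$ in the variable $z$. Let $\chi_j\in C_c^\infty(A_j)$ be a partition of unity on $\T^d_*$, and let $\widetilde\chi_j\in C_c^\infty(A_j)$ equal one on the support of $\chi_j$. For $j\ge1$ we take these to be dilates of fixed functions. Put $\widetilde\chi_{j,y}=\widetilde\chi_j(y-\cdot)$. A \emph{$j$-bump at $y$} is a smooth function that is supported in the support of $\widetilde\chi_{j,y}$ and whose derivatives of each order $i$ are $O(2^{ji})$.

\smallskip
\noindent\emph{Step 1. Decomposition.} Let $q<q_\beta$. By \eqref{eq:gap} we have $2<2d/a<q_\beta$. So we can choose $\nu$, $\theta$ and $\ell$ with
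\[
\max(q,2d/a)<\nu<q_\beta,\qquad1-\theta<d/\nu,\qquad1<\ell<\min(2,q).
\]
By Theorem \ref{thm:mult} and \eqref{eq:Siso}, functions in $\B$ are multipliers of $H^{s_\beta}$. Hence \eqref{eq:besov} shows that $\f\mapsto u$ is bounded on $L^q(H^{s_\beta})$. It remains to bound $\nabla_yu$, and by density we may assume that $\f$ is smooth. Then
\[
-\nabla_yu=\nabla\Delta^{-1}\nabla\cdot\f+\sum_{j,k\ge0}E_{jk},\qquad E_{jk}(y;z)=\int e_{jk}(y,x;z)\f(x;z)\,dx,
\]
where $e_{jk}=\chi_j(y-z)\chi_k(x-z)\nabla_y(K-K^0)$. By \eqref{eq:K2}, the series converges absolutely for $y\ne z$. The first term is controlled by the Hilbert space valued Calder\'on--Zygmund theorem.

Put $\f_k(x)=\widetilde\chi_{k,x}\f(x;\cdot)$ and $g_k(x)=\|\f_k(x)\|$. We may replace $\f$ by $\f_k$ in $E_{jk}$, and Lemma \ref{lem:loc}(iii) gives $\sum_kg_k(x)^2\lesssim\|\f(x;\cdot)\|^2$. For fixed $y$ and fixed $k-j$, the functions $E_{jk}(y;\cdot)$ have supports of bounded overlap. By Lemma \ref{lem:loc}(i), it is enough to find $c>0$ such that, for all $l\in\Z$,
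\begin{equation}\label{eq:goal}
\Big\|\Big(\sum_{k-j=l}\|E_{jk}(y;\cdot)\|^2\Big)^{1/2}\Big\|_{L^q_y}\lesssim2^{-c|l|}\Big\|\Big(\sum_kg_k^2\Big)^{1/2}\Big\|_{L^q}.
\end{equation}

\smallskip
\noindent\emph{Step 2. Proof of \eqref{eq:goal}.} Let $M$ be the Hardy--Littlewood maximal operator, and put $M_\tau g=(M|g|^\tau)^{1/\tau}$. By the Fefferman--Stein inequality \cite{FS}, $M_\tau$ is bounded on $L^q(\T^d;\ell^2(\mathbb N))$ when $1\le\tau<\min(2,q)$. We apply \eqref{eq:K2} and Lemma \ref{lem:loc}(ii) in three cases.

If $|l|\le2$, then $e_{jk}$ is $2^jr^{1-d}$ times a $j$-bump at $y$, and it vanishes unless $r\lesssim2^{-j}$. Hence $\|E_{jk}(y;\cdot)\|\lesssim Mg_k(y)$, and \eqref{eq:goal} follows.

If $l\ge3$, then $e_{jk}$ is $2^{jd}$ times a $k$-bump at $x$, and it vanishes unless $x\in B=B(y,C2^{-j})$. Divide $\T^d$ into cubes $Q$ of side $2\pi2^{-k}$. The contributions of the different cubes to $E_{jk}(y;\cdot)$ have supports of bounded overlap. By Lemma \ref{lem:loc}(i), H\"older's inequality and $\ell<2$,
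\[
\|E_{jk}(y;\cdot)\|\lesssim2^{jd}\Big(\sum_Q\Big(\int_{Q\cap B}g_k\Big)^2\Big)^{1/2}\lesssim2^{jd-kd/\ell'}\|g_k\|_{L^\ell(B)}\lesssim2^{-ld/\ell'}M_\ell g_k(y).
\]
This again gives \eqref{eq:goal}.

If $l\le-3$, then $e_{jk}$ is $2^{kd+|l|(1-\theta)}$ times a $j$-bump at $y$, and it vanishes unless $r\lesssim2^{-k}$. For $\phi_j\ge0$, H\"older's inequality in $y$ and Lemma \ref{lem:loc}(iv) give
\begin{align*}
\int\phi_j(y)\|E_{jk}(y;\cdot)\|\,dy&\lesssim2^{kd+|l|(1-\theta)}\iint_{r\lesssim2^{-k}}\phi_j(y)\,\|\widetilde\chi_{j,y}\f_k(x)\|\,dy\,dx\\
&\lesssim2^{|l|(1-\theta-d/\nu)}\int g_k\,M_{\nu'}\phi_j\,dx .
\end{align*}
We sum over $j$ and take the supremum over $(\phi_j)$ in the unit ball of $L^{q'}(\T^d;\ell^2(\mathbb N))$. Since $\nu'<\min(2,q')$ and $1-\theta<d/\nu$, this proves \eqref{eq:goal}.

\smallskip
\noindent\emph{Step 3. Failure for $q\ge q_\beta$.} Let $v(y)=\zeta(y)|y|^{\lambda-1}y_1$, where $\zeta\in C_c^\infty(B_1)$ is radial and equals one near the origin. Then $\nabla v\notin L^q$. By \eqref{eq:exp}, the function $\nabla\cdot(|y|^a\nabla v)$ lies in $C_c^\infty(\T^d_*)$, and it is odd. Since $\T^d_*$ is connected, it equals $\nabla\cdot\Psi$ for some $\Psi\in C_c^\infty(\T^d_*)^d$. With $c_0=\lim_{y\to0}w_0(y)/|y|^a$, put
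\[
\f_*=-\nabla v+c_0w_0^{-1}(|y|^a\nabla v-\Psi).
\]
This field is $O(|y|^\lambda)$ near the origin, so it is bounded. The function $v$ solves \eqref{eq:det} with $z=0$ and datum $\f_*$.

Let $u_*(y;z)=-\int K(y,x;z)\cdot\f_*(x)\,dx$. By \eqref{eq:K1} and dominated convergence, $u_*$ is bounded and $u_*(y;z)\to v(y)$ as $z\to0$, for almost every $y$. Let $h_\eps$ be a standard mollifier supported in $B_\eps$, so that $\|h_\eps\|\lesssim\eps^{a/2-d}$. The datum $\f_*(x)h_\eps(z)$ has the solution $u_*(y;z)h_\eps(z)$. For any $h$ supported in $B_\eps$, the embedding $H^{s_\beta}\subset L^{2d/a}$ gives $|\int h|\lesssim\eps^{d-a/2}\|h\|$.

If the map in the theorem were bounded, the functions $\int u_*(\cdot\,;z)h_\eps(z)\,dz$ would therefore be bounded in $W^{1,q}(\T^d)$. They converge to $v$ in $L^1$, so $v\in W^{1,q}$. This is a contradiction.\qed

\appendix
\section{Localization in fractional Sobolev spaces}

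We keep the notation of Section \ref{sec:grad} and write $\sigma=s_\beta\in(0,d/2)$. The following facts are standard, and we include the proof for completeness.

\begin{lemma}\label{lem:loc}
Uniformly in $y$ and $j$:
\begin{enumerate}
\item[(i)] $\|\sum_ih_i\|^2\lesssim\sum_i\|h_i\|^2$ if the supports of the $h_i$ have bounded overlap;
\item[(ii)] $\|\phi h\|\lesssim\|h\|$ if $\phi$ is a $j$-bump at $y$;
\item[(iii)] $\sum_j\|\widetilde\chi_{j,y}h\|^2\lesssim\|h\|^2$;
\item[(iv)] $\int\|\widetilde\chi_{j,y}h\|^\nu\,dy\lesssim2^{-jd}\|h\|^\nu$ for $2d/a\le\nu<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an open set $V$, let $[h]_V=\|\nabla^\sigma h\|_{L^2(V)}$ if $\sigma$ is an integer. Otherwise let $n=\lfloor\sigma\rfloor$ and
\[
[h]_V^2=\int_V\int_V\frac{|\nabla^nh(z)-\nabla^nh(z')|^2}{|z-z'|^{d+2(\sigma-n)}}\,dz\,dz' .
\]
Then $\|h\|\asymp[h]_{\T^d}+\|h\|_{L^2}$. In (i), only boundedly many terms contribute to each integrand, so the claim follows from the Cauchy--Schwarz inequality.

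On a fixed smooth bounded domain, $[h]+\|h\|_{L^2}$ is equivalent to the $H^\sigma$ norm. Let $\phi$ be a $j$-bump at $y$, and let $V=y-A_j$. Scaling and H\"older's inequality give
\[
\|\phi h\|\lesssim[h]_V+2^{j\sigma}\|h\|_{L^2(V)}\lesssim[h]_V+\|h\|_{L^{2d/a}(V)} .
\]
The embedding $H^\sigma\subset L^{2d/a}$ now gives (ii). Squaring the first inequality and summing over $j$ gives (iii), by Hardy's inequality $\int|h(z)|^2|z-y|^{-2\sigma}dz\lesssim\|h\|^2$. Finally, by Fubini's theorem,
\[
\int[h]_{y-A_j}^2\,dy\lesssim2^{-jd}\|h\|^2,\qquad\int\|h\|_{L^{2d/a}(y-A_j)}^{2d/a}\,dy\lesssim2^{-jd}\|h\|^{2d/a}.
\]
Both $[h]_V$ and $\|h\|_{L^{2d/a}(V)}$ are $O(\|h\|)$, and $\nu\ge2d/a>2$, so (iv) follows.
\end{proof}

\end{document}
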